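\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ithm}{Theorem}
\newtheorem{iprop}[ithm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem*{conventions}{Conventions}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bF}{\bar{\mathcal{F}}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\uT}{\underline{\mathbb{T}}}
\newcommand{\uA}{\underline{A}}
\newcommand{\GM}{G^{\bullet}\times M}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
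\DeclareMathOperator{\im}{Im}

\title{Descent of equivariant gerbes with connection\\ for arbitrary Lie group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an arbitrary smooth action of a Lie group, we determine which equivariant gerbes with connection come from the quotient space, and in how many ways. When the commutator subgroup is closed, holonomy alone gives the answer. We also prove that basic differential forms always descend to the quotient.
\end{abstract}

\section{Introduction}

A gerbe is a geometric representative of an integral cohomology class of degree three, as a circle bundle is in degree two. Gerbes are due to Giraud \cite{Gi}. Their connections, which consist of a connective structure and a curving, are due to Brylinski, as are equivariant gerbes \cite{Bry1,Bry2}.

Let a Lie group $G$ act on a manifold $M$, with projection $q:M\to M/G$. We say that an equivariant gerbe with invariant connection \textit{descends} if it is equivariantly isomorphic to the pull-back of a gerbe with connection over $M/G$. The isomorphism class of the latter is then called a \textit{descent}. Gomi \cite{Go2} found all descents when $q$ is a principal bundle. Our aim is to find them with no hypothesis on the action.

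We first recall his result. Let $\F(N)$ be the smooth Deligne complex on the simplicial manifold $\GM$, and $\bF(N)=\F(N)/F^1\F(N)$ its version with forms along $M$ only. The group $H^2(\GM,\bF(2))$ classifies equivariant gerbes with invariant connection \cite{Go1}. We have connecting homomorphisms
$$
\beta:H^m(\GM,\bF(N))\longrightarrow H^{m+1}(\GM,F^1\F(N)),
$$
and we write $\Lambda_N$ for the cokernel of $\beta$ when $m=N-1$. It is a subgroup of $H^N(\GM,\F(N))$.

\begin{iprop}[Gomi \cite{Go2}]\label{i:gomi}
Suppose that the action is free and locally trivial, with $M/G$ a manifold and $q$ smooth.

(a) A class $c\in H^2(\GM,\bF(2))$ descends if and only if $\beta(c)=0$.

(b) Its descents are then in bijection with $\Lambda_2$.
\end{iprop}

The descents were later constructed explicitly for strongly equivariant bundle gerbes \cite{Go3}. Descent along principal bundles was also established at the level of 2-categories \cite{GSW,NS}. For general actions of compact groups, \cite{KT,Re,PR} develop a refined equivariant theory, in which a simplicial manifold or a stack takes the place of $M/G$. We know of no earlier criterion for the descent of gerbes with connection to the orbit space of a general action.

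We give $M/G$ its quotient diffeology, so that forms and gerbes with connection over it always make sense. The first difficulty concerns the curvature. Two lifts to $M$ of a smooth map into $M/G$ need not differ by a smooth map into $G$, even locally. It is therefore not clear that basic forms descend.

\begin{ithm}\label{i:forms}
For every smooth action, $q^*$ identifies the differential forms on $M/G$ with the basic forms on $M$.
\end{ithm}

Karshon and Watts \cite{KW} proved this when the identity component of $G$ acts properly, and expected it to hold more generally. Lin \cite{Lin} recently proved it for locally free actions. Related results on foliations are in \cite{HMS,Miy}. Our proof rests on Sard's theorem.

We call a smooth singular chain of $\GM$ \textit{vanishing} if its image in $M/G$ is the zero chain. Let $V_*$ be the homology of the complex of vanishing chains, and write $B^\vee=\Hom(B,\T)$. The key theorem is the following.

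\begin{ithm}\label{i:key}
For every smooth action and every $N\ge1$, holonomy defines a homomorphism $\nu$ which makes the sequence
$$
H^N(M/G,\F(N))\xrightarrow{q^*}H^N(\GM,\F(N))\xrightarrow{\nu}V_N^\vee
$$
exact. The kernel of $q^*$ is $(H_N(M/G)/q_*H_N^G(M))^\vee$.
\end{ithm}

It leads to an extension of Proposition \ref{i:gomi} to all actions and all degrees. Gerbes are the case $N=2$.

\begin{ithm}\label{i:main}
Consider any smooth action, and let $c\in H^N(\GM,\bF(N))$.

(a) The class $c$ descends if and only if $\beta(c)=0$ and a secondary class $o(c)\in V_N^\vee/\nu(\Lambda_N)$ is zero.

(b) Its descents then form a torsor under an extension of $\Ker(\nu|_{\Lambda_N})$ by $(H_N(M/G)/q_*H_N^G(M))^\vee$.
\end{ithm}

For proper actions we express $V_*^\vee$ through the cohomology of the stabilizers. In the situation of Proposition \ref{i:gomi} we find $V_*=0$, and that proposition is recovered. The class $o(c)$ can be non-zero for a circle action, and also for a free action of $\R$.

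The two obstructions can often be replaced by one geometric condition. Let $G^\delta$ be $G$ with the discrete topology. An equivariant gerbe with connection has a holonomy on every $G^\delta$-equivariant 2-cycle. Such a cycle is typically a closed surface cut into pieces, which are mapped to $M$ and glued by elements of $G$.

\begin{ithm}\label{i:hol}
Let $G$ be a Lie group whose commutator subgroup $[G,G]$ is closed, acting in any way on a connected manifold $M$.

(a) An equivariant gerbe with connection descends if and only if its holonomy is trivial on all vanishing $G^\delta$-equivariant 2-cycles.

(b) Its descents then form a torsor under $(H_2(M/G)/q_*H_2^{G^\delta}(M))^\vee$.

\noindent
For every connected $G$ with $[G,G]$ not closed, (a) fails for some action.
\end{ithm}

The hypothesis holds for compact, abelian, discrete, simply connected, and connected semisimple groups. For circle bundles, the idea of using this kind of holonomy is due to Ferreiro P\'erez \cite{FP}. For compact groups the criterion holds in every degree, and finite subgroups suffice.

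\begin{ithm}\label{i:cpt}
Let $G$ be compact, and let $H_i(M)$ be finitely generated for $i\le N-2$.

(a) A class $c\in H^N(\GM,\bF(N))$ descends if and only if, for every finite subgroup $F\subset G$, its holonomy is trivial on the $F$-equivariant $N$-cycles which vanish in $M/G$.

(b) Its descents then form a torsor under $(H_N(M/G)/\sum_Fq_*H_N^F(M))^\vee$.
\end{ithm}

For gerbes over a connected manifold the finiteness assumption is automatic. For $N=3$ it cannot be dropped.

\bigskip

Sections \ref{s:sdc} and \ref{s:edc} set up Deligne cohomology and holonomy. Theorems \ref{i:forms} and \ref{i:key} are proved in Section \ref{s:key}, which also treats proper actions. Section \ref{s:disc} examines how much of a class is seen by discrete groups. Section \ref{s:circle} concerns circle bundles. Section \ref{s:gerbe} contains the proofs of Theorems \ref{i:main}, \ref{i:hol} and \ref{i:cpt}, followed by examples.

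\begin{conventions}
The manifold $M$ and the group $G$ are finite dimensional, Hausdorff and second countable. Thus the infinite dimensional principal bundles allowed in \cite{Go2} are not treated here. Subgroups of $G$ given the discrete topology may be uncountable.

We put $X=M/G$, take $N\ge1$, and write $\T=\R/\Z$ additively. Homology has integer coefficients unless stated otherwise. Since $\T$ and $\R$ are divisible, homomorphisms into them extend from subgroups.
\end{conventions}

\section{Smooth Deligne cohomology}\label{s:sdc}

\subsection{Diffeological spaces}

We use the language of diffeology as in \cite{KW}. A \textit{plot} of $X$ is a map from an open subset of a Euclidean space which locally lifts to a smooth map into $M$. A $k$-form on a diffeological space $Y$ assigns a $k$-form to the domain of each plot, compatibly with smooth maps between plots. Such forms make up $A^k(Y)$.

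The smooth Deligne complex is
$$
\F(N):\quad \uT\xrightarrow{d}\uA^1\xrightarrow{d}\cdots\xrightarrow{d}\uA^N,
$$
with the sheaf $\uT$ of smooth $\T$-valued functions in degree $0$. Let $P(Y)$ be the category of plots $U\to Y$ with $U$ diffeomorphic to some $\R^n$.

\begin{dfn}
The group $H^m(Y,\F(N))$ is the $m$th cohomology of the derived limit $R\lim_{P(Y)}\F(N)(U)$. For a simplicial diffeological space $Y_\bullet$, we also take the total complex in the simplicial direction.
\end{dfn}

This is the cohomology of $Y$ regarded as a stack \cite{ADH,Min}. The sheaves $\uT$ and $\uA^k$ have no higher cohomology on $\R^n$, so for manifolds and simplicial manifolds it is the usual hypercohomology. The group $H^2(Y,\F(2))$ classifies gerbes with connection over $Y$, that is, morphisms from $Y$ to the 2-stack of gerbes with connection; compare \cite[Section 2]{PR}.

\subsection{Holonomy}

Let $C_k(Y)$ be the free abelian group on the germs of plots along the standard simplex $\Delta^k\subset\R^k$. The usual prism and subdivision operators act on this complex. Hence its homology $H_*(Y)$ is invariant under smooth homotopy, and can be computed with chains subordinate to an open cover. For a manifold it is ordinary homology.

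For $Y_\bullet$ we let $C_*(Y_\bullet)$ be the total complex of $C_*(Y_p)$. We denote boundary operators by $D$ and groups of cycles by $Z_*$. A form on $Y_0$ is integrated over the component of a chain which lies in $C_*(Y_0)$. We write $\partial$ for the alternating sum of the pull-backs by face maps.

The next proposition is the familiar description of Deligne classes as differential characters \cite{CS,HS,LU}. We include a proof for the spaces that we need.

\begin{prop}\label{p:char}
The group $H^N(Y_\bullet,\F(N))$ is naturally isomorphic to the group of pairs $(h,\Omega)\in Z_N(Y_\bullet)^\vee\times A^{N+1}(Y_0)$ such that
$$
d\Omega=0,\qquad\partial\Omega=0,\qquad h(Dw)=\int_w\Omega \bmod\Z\quad(w\in C_{N+1}(Y_\bullet)).
$$
The same holds for a single space $Y$, without the condition $\partial\Omega=0$.
\end{prop}

\begin{proof}
Put $S^k(U)=C_k(U)^\vee$. Let $\F(\infty)$ be the untruncated Deligne complex, and $A^{>N}$ its part in degrees above $N$. Evaluation and integration define a map $\F(\infty)\to S$. It is a quasi-isomorphism on $U\cong\R^n$, where both sides resolve $\T$. We obtain quasi-isomorphisms of presheaves on $P(Y)$
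$$
\F(N)\longleftarrow\mathrm{Cone}(A^{>N}\to\F(\infty))\longrightarrow\K:=\mathrm{Cone}(A^{>N}\to S).
$$
Here $\K^m=S^m$ for $m<N$, and $\K^m=S^m\oplus A^{m+1}$ for $m\ge N$.

For a convex open neighborhood $W$ of $\Delta^k$, the functor $U\mapsto\Z[C^\infty(W,U)]$ on $P(Y)$ is a direct sum of representable functors, indexed by the plots $W\to Y$. Its colimit is therefore free on these plots, and its higher derived colimits vanish. We pass to the filtered colimit over $W$ and apply the exact functor $(-)^\vee$. This gives $R\lim S^k=C_k(Y)^\vee$.

Also $\lim A^k=A^k(Y)$, and forms occur in $\K$ only in degrees $\ge N$. So the cone of $\lim\K\to R\lim\K$ has no cohomology in degrees $\le N$. This remains true after totalizing over $Y_\bullet$. We may thus compute $H^N$ with $\lim\K$.

An $N$-cocycle of this complex is a pair $(h,\Omega)$ satisfying the stated equations, with $h$ defined on all $N$-chains. Since $\T$ is divisible, every character of $Z_N$ extends to all chains, and a cochain which is zero on $Z_N$ is a coboundary. The proposition follows.
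\end{proof}

We call $h$ the \textit{holonomy} and $\Omega$ the \textit{curvature}. A form of positive degree whose integral over every simplex is an integer must be zero, as one sees by shrinking simplices. Hence $h$ determines the class.

The classes with $\Omega=0$ are called \textit{flat}; they form $H^N(Y_\bullet,\T)=H_N(Y_\bullet)^\vee$. The proof also shows that a form $\alpha\in A^N(Y_0)$ with $d\alpha=0$ and $\partial\alpha=0$ defines the flat class with holonomy $z\mapsto\int_z\alpha$.

\section{Equivariant smooth Deligne cohomology}\label{s:edc}

\subsection{The equivariant groups}

Let $\GM$ be the nerve of the action groupoid. Its homology $H^G_*(M)$ is that of the Borel construction $M_G$. A form $\alpha$ on $M$ is \textit{basic}, that is, invariant and horizontal, exactly when $\partial\alpha=0$.

Let $\uA^k_{rel}$ be the sheaf of forms along the fibers of $\pi:G^p\times M\to G^p$. Following \cite{Go1}, we put
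$$
\bF(N):\quad\uT\to\uA^1_{rel}\to\cdots\to\uA^N_{rel}.
$$
The kernel of the projection $\varphi:\F(N)\to\bF(N)$ is $F^1\F(N)$. On cohomology of degree $N$, the long exact sequence gives
\begin{equation}\label{e:phi}
\Ker\varphi=\Lambda_N,\qquad\im\varphi=\Ker\beta.
\end{equation}
The descents of a class $c$ are its preimages under
$$
\rho=\varphi\circ q^*:H^N(X,\F(N))\longrightarrow H^N(\GM,\bF(N)).
$$

Let $\Gamma\subset G$ be a subgroup with the discrete topology. On $\Gamma^\bullet\times M$ we have $\bF(N)=\F(N)$. So $c$ restricts to a class $c|_\Gamma\in H^N(\Gamma^\bullet\times M,\F(N))$, and we call the holonomy of this class the holonomy of $c$ on $\Gamma$-equivariant cycles. If $c=\rho(\bar c)$, then $c|_\Gamma$ is the pull-back of $\bar c$.

\subsection{Vanishing cycles}

Let $H$ be either $G$ or a subgroup with the discrete topology. We define a chain map $q_*:C_*(H^\bullet\times M)\to C_*(X)$ by composition with $q$ on $C_*(M)$, and by zero on $C_*(H^p\times M)$ for $p>0$. The target is always the quotient by the whole group $G$. In terms of Proposition \ref{p:char}, pull-back is given by $q^*(\bar h,\bar\Omega)=(\bar h\circ q_*,q^*\bar\Omega)$.

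\begin{dfn}
A chain in $\Ker q_*$ is called \textit{vanishing}. For $H=G$ we put $V_k=H_k(\Ker q_*)$.
\end{dfn}

\begin{lem}\label{l:lift}
The complex $C_*(X)/q_*C_*(M)$ is acyclic. In particular there is an exact sequence
\begin{equation}\label{e:V}
\cdots\to V_k\to H_k^G(M)\xrightarrow{q_*}H_k(X)\to V_{k-1}\to\cdots.
\end{equation}
\end{lem}

\begin{proof}
Plots of $X$ lift locally, so a sufficiently fine barycentric subdivision of any chain lies in $q_*C_*(M)$. Subdivision and its chain homotopy to the identity are given by precomposition with affine maps. They therefore preserve $q_*C_*(M)$, and every cycle of the quotient complex is a boundary.
\end{proof}

\section{Key theorem}\label{s:key}

\subsection{Differential forms on the quotient space}

A smooth map with values in the image of another need not lift through it. The next lemma shows that it does lift to first order almost everywhere.

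\begin{lem}\label{l:sard}
Let $\Phi:Y\to Z$ and $p:U\to Z$ be smooth maps of second countable manifolds. For almost every $u\in U$ we have
$$
dp(T_uU)\subset d\Phi(T_yY)\quad\text{for all }y\in\Phi^{-1}(p(u)).
$$
\end{lem}

\begin{proof}
Put $\Sigma=\{(u,y)\mid p(u)=\Phi(y)\}$. For $s\in\Sigma$ put
$$
E_s=\{(v,w)\in T_s(U\times Y)\mid dp(v)=d\Phi(w)\},
$$
and let $\Sigma_r$ be the set of $s$ for which $E_s$ has codimension $r$.

Fix $s_0\in\Sigma_r$. In a chart of $Z$, set $f(u,y)=p(u)-\Phi(y)$ near $s_0$. Then $\Sigma$ is locally the zero set of $f$, and $E_s=\Ker df_s$. Choose $r$ components of $f$ whose differentials are independent on a neighborhood $O$ of $s_0$. Their common zero set is a submanifold $W\subset O$ of codimension $r$ which contains $\Sigma\cap O$. For $s\in\Sigma\cap O$ we have $E_s\subset T_sW$. For $s\in\Sigma_r\cap O$ the dimensions agree, so $E_s=T_sW$.

Cover each $\Sigma_r$ by countably many such sets $O$. By Sard's theorem, almost every $u$ is a regular value of all the corresponding projections $W\to U$. Take such a $u$ and any $s=(u,y)\in\Sigma$. Then $E_s=T_sW$ for one of these $W$, so $E_s\to T_uU$ is onto. This is the assertion.
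\end{proof}

\begin{thm}\label{t:forms}
For every smooth action, $q^*:A^k(X)\to\{\alpha\in A^k(M)\mid\partial\alpha=0\}$ is an isomorphism.
\end{thm}

\begin{proof}
Pull-backs are basic, because the two face maps $G\times M\to M$ agree after composition with $q$. Since plots lift locally, $q^*$ is injective. For the same reason, $\alpha$ lies in its image if and only if
\begin{equation}\label{e:plots}
p_1^*\alpha=p_2^*\alpha\quad\text{for all plots }p_1,p_2:U\to M\text{ with }qp_1=qp_2.
\end{equation}

Let $\alpha$ be basic, and let $p_1,p_2$ be such plots. Define $\Phi:G\times M\to M\times M$ by $\Phi(g,x)=(x,gx)$, and put $\omega=\mathrm{pr}_1^*\alpha-\mathrm{pr}_2^*\alpha$. Then $\Phi^*\omega=\partial\alpha=0$. The map $p=(p_1,p_2)$ takes its values in the image of $\Phi$. By Lemma \ref{l:sard}, $p^*\omega$ vanishes almost everywhere, hence everywhere by continuity. This proves (\ref{e:plots}).
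\end{proof}

\begin{rem}
The proof applies to any second countable Lie groupoid, with $\Phi$ the pair of source and target maps. Countability is needed: the form $dx$ is basic for the translation action of $\R^\delta$ on $\R$, whose quotient is a point \cite{Lin}.
\end{rem}

\subsection{Deligne classes on the quotient space}

\begin{lem}\label{l:desc}
Let $H$ be $G$ or a subgroup with the discrete topology, and consider $q^*:H^N(X,\F(N))\to H^N(H^\bullet\times M,\F(N))$.

(a) A class $(h,\Omega)$ lies in the image if and only if $h$ is zero on all vanishing $N$-cycles.

(b) The kernel is $(H_N(X)/q_*H_N^H(M))^\vee$.
\end{lem}

\begin{proof}
The condition in (a) is clearly necessary. Assume that it holds. Let $p_1,p_2$ be as in (\ref{e:plots}), and let $\sigma$ be an $(N+1)$-simplex in $U$. Then $D(p_1\sigma-p_2\sigma)$ is a vanishing cycle, so $\int_\sigma(p_1^*\Omega-p_2^*\Omega)$ is an integer. As $\sigma$ is arbitrary, $p_1^*\Omega=p_2^*\Omega$. Thus $\Omega=q^*\bar\Omega$ for a closed form $\bar\Omega$ on $X$.

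For $z\in Z_N(H^\bullet\times M)$ and $y\in C_{N+1}(X)$ we put
$$
\bar h(q_*z+Dy)=h(z)+\int_y\bar\Omega.
$$
To see that this is well defined, suppose that $q_*z+Dy=0$. By Lemma \ref{l:lift} we can write $y=q_*w+Dt$ with $w\in C_{N+1}(M)$. Then $z+Dw$ is a vanishing cycle, and
$$
0=h(z+Dw)=h(z)+\int_w\Omega=h(z)+\int_y\bar\Omega.
$$
Extend $\bar h$ to all of $Z_N(X)$. The pair $(\bar h,\bar\Omega)$ is a class on $X$ with pull-back $(h,\Omega)$.

For (b), a class in the kernel is flat, since $q^*$ is injective on forms. A flat class is a character of $H_N(X)$, and its pull-back is its composite with $q_*$.
\end{proof}

\begin{thm}\label{t:key}
For every smooth action, restriction of holonomy to vanishing cycles defines a homomorphism $\nu$, and the following sequence is exact:
$$
0\to\left(\frac{H_N(X)}{q_*H_N^G(M)}\right)^{\!\vee}\to H^N(X,\F(N))\xrightarrow{q^*}H^N(\GM,\F(N))\xrightarrow{\nu}V_N^\vee.
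$$
\end{thm}

\begin{proof}
Let $(h,\Omega)$ be a class on $\GM$. Its curvature is basic, so $\Omega=q^*\bar\Omega$ by Theorem \ref{t:forms}. For a vanishing $(N+1)$-chain $w$ we get $h(Dw)=\int_{q_*w}\bar\Omega=0$. Hence $h$ induces a character of $V_N$. Exactness is Lemma \ref{l:desc} with $H=G$.
\end{proof}

By (\ref{e:V}), $q^*$ is an isomorphism whenever $V_{N-1}=V_N=0$.

\subsection{Proper actions}

For $r>0$, let $\cH^r$ be the sheaf on the topological space $X$ associated with $W\mapsto H^r_G(q^{-1}W,\T)$. The next result is a Leray spectral sequence. Such sequences are used for free actions in \cite{Go2}, and for Brauer groups of algebraic stacks in, for example, \cite{Ach}.

\begin{prop}\label{p:proper}
Let the action be proper. The stalk of $\cH^r$ at $q(x)$ is $H^r(BG_x,\T)$, where $G_x$ is the stabilizer. There is a spectral sequence converging to $V_{p+r}^\vee$, with $E_2^{p,r}=H^p(X,\cH^r)$ for $r>0$ and $E_2^{p,r}=0$ otherwise. In particular $V_1^\vee=H^0(X,\cH^1)$, and
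$$
0\to H^1(X,\cH^1)\to V_2^\vee\to H^0(X,\cH^2)
$$
is exact. The value at $q(x)$ of the section defined by $\nu(\tilde c)$ is the restriction of $\tilde c$ to $G_x^\bullet\times\{x\}$.
\end{prop}

\begin{proof}
For $W$ open in $X$, let $\mathcal D(W)$ be the cone of
$$
q^*:C_*(W)^\vee\to C_*(G^\bullet\times q^{-1}W)^\vee.
$$
By Lemma \ref{l:lift}, its cohomology is $V_*^\vee$ for the action on $q^{-1}W$.

The space $X$ is metrizable, and we argue as in the comparison of singular and sheaf cohomology \cite[Chapter III]{Bre}. The sheaves associated with $\mathcal D$ are fine, since a cochain can be multiplied by any $\Z$-valued function on $X$, evaluated at the image of the first vertex. The map from $\mathcal D(X)$ to their global sections is onto, and its kernel consists of the cochains which are locally zero over $X$. This kernel is acyclic, by subdivision in $X$ and in each $G^p\times M$. So the hypercohomology of the sheafified complex is $V_*^\vee$.

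By the slice theorem, $q(x)$ has arbitrarily small neighborhoods $W$ with $q^{-1}W\cong G\times_{G_x}E$, where $E$ is a representation of $G_x$. Scalar multiplication contracts $W=E/G_x$ smoothly. It also shows that the inclusion of $G_x^\bullet\times\{x\}$ induces $H_*(BG_x)\cong H_*^G(q^{-1}W)$. The cohomology sheaves are therefore $\cH^r$ for $r>0$, with the stated stalks, and zero in the other degrees. We take the hypercohomology spectral sequence. Its edge map is restriction to small $W$, which gives the last assertion.
\end{proof}

For a free and proper action we get $V_*=0$. Theorem \ref{t:key} then reduces to the key theorem of \cite{Go2}.

\section{Restriction to discrete groups}\label{s:disc}

\subsection{Classes of degree two}

The group $H^2(G^\bullet,\uT)$ classifies central extensions of Lie groups $\T\to\tilde G\to G$ \cite{Bry3}. Let $\E(G)$ be the kernel of its restriction to $G^\delta$. It consists of the extensions which split as extensions of abstract groups.

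\begin{prop}\label{p:two}
If $M$ is connected, then the classes $c\in H^2(\GM,\bF(2))$ with $c|_{G^\delta}=0$ form the subgroup $\pi^*\E(G)$.
\end{prop}

\begin{proof}
Let $\cR$ be the cone of $\pi^*:R\Gamma(G^\bullet,\uT)\to R\Gamma(\GM,\bF(2))$, and $\cR_\delta$ the same cone for $G^\delta$. Filter both by simplicial degree. A point $x_0\in M$ gives a left inverse of $\pi^*$ in each simplicial degree, so for $\cR$ we have
$$
E_1^{p,r}=H^r(G^p\times M,\bF(2))/\pi^*H^r(G^p,\uT).
$$
We compare the two spectral sequences.

Since $M$ is connected, $E_1^{p,0}=0$ in both. The terms $E_1^{0,r}$ are the same in both. Finally, restriction is injective on $E_1^{1,1}$. Indeed, a class in $H^1(G\times M,\bF(2))$ is a circle bundle with a flat connection along $M$. If its holonomy on each $\{g\}\times M$ is trivial, then parallel transport from $x_0$ identifies it smoothly with the pull-back of its restriction to $G\times\{x_0\}$.

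Now $H^1(\cR)=\Ker(d_1:E_1^{0,1}\to E_1^{1,1})$, and the kernel of $H^2(\cR)\to E_1^{0,2}$ is a subgroup of $E_1^{1,1}/d_1E_1^{0,1}$. The same holds for $\cR_\delta$. It follows that $H^1(\cR)\to H^1(\cR_\delta)$ is bijective and $H^2(\cR)\to H^2(\cR_\delta)$ is injective.

Consider the exact sequence
$$
H^1(\cR)\to H^2(G^\bullet,\uT)\xrightarrow{\pi^*}H^2(\GM,\bF(2))\to H^2(\cR)
$$
and its analogue for $G^\delta$. If $c|_{G^\delta}=0$, then $c$ maps to zero in $H^2(\cR)$, so $c=\pi^*e$. The restriction of $e$ to $G^\delta$ comes from $H^1(\cR_\delta)\cong H^1(\cR)$. Subtracting from $e$ the image of that element of $H^1(\cR)$, we get $e\in\E(G)$ without changing $\pi^*e$. The opposite inclusion is clear.
\end{proof}

\begin{lem}\label{l:E}
If $[G,G]$ is closed, then $\E(G)=0$. For connected $G$ the converse holds.
\end{lem}

\begin{proof}
Let $[G,G]$ be closed, and let $p:\tilde G\to G$ split abstractly. Then $p$ maps $[\tilde G,\tilde G]$ bijectively to $[G,G]$. Let $s$ be the inverse. The group $[\tilde G,\tilde G]$ is $\sigma$-compact, so $s^{-1}(C)=p(C\cap[\tilde G,\tilde G])$ is $\sigma$-compact for every closed $C\subset\tilde G$. Thus $s:[G,G]\to\tilde G$ is a Borel homomorphism of Lie groups, and is therefore continuous.

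Consequently $[\tilde G,\tilde G]=\{x\in p^{-1}[G,G]\mid s(p(x))=x\}$ is closed. The locally compact abelian group $\tilde G/[\tilde G,\tilde G]$ contains $\T$ as a compact subgroup. By Pontryagin duality, the identity of $\T$ extends to a continuous character of $\tilde G$. This character is smooth and splits the extension.

Now let $G$ be connected with $[G,G]$ not closed. Write $G=\hat G/\Pi$ with $\hat G$ simply connected, and let $\lambda:\hat G\to\hat G/[\hat G,\hat G]\cong\R^m$ be the projection. The preimage of $[G,G]$ in $\hat G$ is $\lambda^{-1}\lambda(\Pi)$, so $\lambda(\Pi)$ is not discrete. Being finitely generated, it is free of a rank larger than the dimension of its real span. Hence it has a character $\chi$ with no continuous extension to $\R^m$.

Push out $\Pi\to\hat G\to G$ along $\chi\lambda:\Pi\to\T$. Abstract splittings of the resulting extension correspond to extensions of $\chi$ to $\R^m$, and smooth splittings to continuous ones. The former exist and the latter do not. So $\E(G)\ne0$.
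\end{proof}

\subsection{Compact groups}

Let $j:H^N_G(M,\T)\to H^N(\GM,\bF(N))$ be induced by $\T\subset\uT$. The following lemma is known in substance \cite{Go1,KT}.

\begin{lem}\label{l:cpt}
For compact $G$ there is an exact sequence, natural under restriction to closed subgroups,
$$
H^N_G(M,\Z)\to\frac{A^N(M)^G}{dA^{N-1}(M)^G}\xrightarrow{a}H^N(\GM,\bF(N))\xrightarrow{\kappa}H^{N+1}_G(M,\Z).
$$
The first map sends $u$ to the de Rham class of $u|_M$. The composite $\kappa j$ is the Bockstein homomorphism, and $j(v\bmod\Z)=a(v|_M)$ for $v\in H^N_G(M,\R)$.
\end{lem}

\begin{proof}
Let $\bar A=\{\uA^0\to\uA^1_{rel}\to\cdots\to\uA^N_{rel}\}$. We use the exact sequence $0\to\Z\to\bar A\to\bF(N)\to0$. The sheaves in $\bar A$ are fine. The sections of $\uA^k_{rel}$ over $\GM$ form the complex of smooth group cochains with values in $A^k(M)$, whose higher cohomology vanishes by Haar integration. So $H^N(\GM,\bar A)=A^N(M)^G/dA^{N-1}(M)^G$.

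By averaging, this group injects into $A^N(M)/dA^{N-1}(M)$. Its elements are thus determined by restriction to the trivial group. The remaining assertions follow by mapping $0\to\Z\to\R\to\T\to0$ to the sequence above.
\end{proof}

Detection by finite subgroups is a classical idea, and we claim no novelty for it. The transfer to the normalizer of a maximal torus and the approximation of that normalizer by finite groups are taken from \cite{Mil,Fe}. For the groups of Lemma \ref{l:cpt}, compare also \cite{KT}. We prove the precise form that we need.

\begin{prop}\label{p:fin}
Let $G$ be compact, and $H_i(M)$ finitely generated for $i\le N-2$. There are finite subgroups $F_1\subset F_2\subset\cdots$ of $G$, with union $\Gamma$, such that $c\mapsto c|_\Gamma$ is injective on $H^N(\GM,\bF(N))$.
\end{prop}

\begin{proof}
\textit{Step 1: the group $\Gamma$.} Let $T$ be a maximal torus, $L$ its normalizer in $G$, and $w$ the order of $L/T$. Write $T[n]$ for the $n$-torsion of $T$. The class of $L$ in $H^2(L/T,T)$ is killed by $w$, so it comes from $H^2(L/T,T[w])$. This gives a finite group $F_1\subset L$ which maps onto $L/T$ and meets $T$ in $T[w]$. Put $F_k=F_1\cdot T[k!\,w]$.

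The bundle $M_{F_k}\to M_L$ has fiber $L/F_k\cong T$. For $l\ge k$, the map $L/F_k\to L/F_l$ is multiplication by $l!/k!$ on $T$. So the colimit of $H_r(L/F_k,\Z/n)$ is zero for $r>0$ and $n\geq1$. The chain complex of $\Gamma^\bullet\times M$ is the union of those of the $F_k^\bullet\times M$. The colimit of the Serre spectral sequences therefore gives $H_*^\Gamma(M,\Z/n)\cong H_*^L(M,\Z/n)$. Hence the relative groups $R_m=H_m(M_L,M_\Gamma)$ are uniquely divisible. They fit into the exact sequence
$$
R_{N+1}\to H_N^\Gamma(M)\xrightarrow{i}H_N^L(M)\to R_N.
$$
Thus $\Ker i$ is divisible and $Q=\Coker i$ is torsion free.

The group $Q$ is a subquotient of $H_N(M_L,M_{F_1})$. The Serre spectral sequence of this pair has terms $H_p(BL,BF_1;H_r(M))$. They vanish for $p\le1$, since $L/F_1$ is connected, and they are finitely generated for $r\le N-2$. So $Q$ is finitely generated, and hence free.

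\smallskip
\textit{Step 2: from $\Gamma$ to $L$.} Let $c$ be an $L$-equivariant class with $c|_\Gamma=0$. Then $\kappa(c)$ comes from $H^{N+1}(M_L,M_\Gamma;\Z)$. Its evaluation on homology factors through a homomorphism $R_{N+1}\to\Z$, which must be zero. So $\kappa(c)$ vanishes over $\R$ and is a Bockstein class. By Lemma \ref{l:cpt},
$$
c=j(\chi)+a(\alpha),\qquad\chi\in H_N^L(M)^\vee,\quad\alpha\in A^N(M)^L.
$$
The curvature and holonomy of $c|_\Gamma$ are zero. This means that $d\alpha=0$, and that $\chi(iz)+\int_z\alpha=0$ in $\T$ for all $z\in H_N^\Gamma(M)$.

In particular $z\mapsto\int_z\alpha$ takes integer values on the divisible group $\Ker i$, so it vanishes there. We can thus choose $v:H_N^L(M)\to\R$ with $v(iz)=\int_z\alpha$. Then $v|_M=[\alpha]$, so $c=j(\chi')$ with $\chi'=\chi+v\bmod\Z$.

The character $\chi'$ factors through the free group $Q$, so it lifts to $v':Q\to\R$. Regard $v'$ as a class in $H^N_L(M,\R)$. It restricts to zero on $M$, because $H_N(M)\to H_N^L(M)$ factors through $i$. Hence $c=a(v'|_M)=0$.

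\smallskip
\textit{Step 3: from $L$ to $G$.} The bundle $p:M_L\to M_G$ has fiber $G/L$, which is connected and has Euler characteristic $1$. Let $\varepsilon$ be the Euler class of its vertical tangent bundle, with coefficients twisted by orientations. The transfer $\tau(u)=p_!(\varepsilon\cup u)$ of \cite{BG} satisfies $\tau p^*=\mathrm{id}$ on integral cohomology. Over $M\subset M_G$ the bundle is $M\times G/L$, and $\varepsilon$ is dual to a point of $G/L$. Therefore $\tau(u)|_M=u|_M$.

Let $c$ be a $G$-equivariant class with $c|_L=0$. Then $\kappa(c)=\tau p^*\kappa(c)=0$, so $c=a(\alpha)$. By Lemma \ref{l:cpt} for $L$, the form $\alpha$ is closed and $[\alpha]=u|_M$ for some $u\in H^N_L(M,\Z)$. Then $[\alpha]=\tau(u)|_M$, and Lemma \ref{l:cpt} for $G$ gives $c=0$.
\end{proof}

\section{Equivariant circle bundles with connection}\label{s:circle}

In degree one the method needs no assumption on $G$. The fact that holonomy classifies equivariant circle bundles with connection is due to \cite{FP}.

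\begin{prop}
Consider any smooth action.

(a) An equivariant circle bundle with invariant connection descends if and only if its holonomy is trivial on all vanishing $G^\delta$-equivariant 1-cycles.

(b) The descent is then unique.
\end{prop}

\begin{proof}
Let $c\in H^1(\GM,\bF(1))$ be the class of the bundle. By Lemma \ref{l:desc}, the condition in (a) says that $(c-\rho(\bar c))|_{G^\delta}=0$ for some $\bar c$. This means that the bundle $c-\rho(\bar c)$ has an invariant parallel section, that is, $c=\rho(\bar c)$.

For (b), we have $\Lambda_1=0$, since $F^1\F(1)$ is zero on $M$ and is concentrated in degree one. Also $V_0=0$, because vanishing 0-chains are generated by the differences $x-gx$, which bound the vanishing chains $(g,x)$. So $\rho$ is injective by (\ref{e:phi}), (\ref{e:V}) and Theorem \ref{t:key}.
\end{proof}

\section{Equivariant gerbes with connection}\label{s:gerbe}

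Let $c\in H^N(\GM,\bF(N))$ satisfy $\beta(c)=0$. By (\ref{e:phi}) it has a lift $\tilde c\in H^N(\GM,\F(N))$, unique modulo $\Lambda_N$. We define
$$
o(c)=[\nu(\tilde c)]\in V_N^\vee/\nu(\Lambda_N).
$$

\begin{thm}\label{t:main}
Consider any smooth action, and let $c\in H^N(\GM,\bF(N))$.

(a) The class $c$ descends if and only if $\beta(c)=0$ and $o(c)=0$.

(b) Its descents then form a torsor under $\Ker\rho$, and there is an exact sequence
$$
0\to(H_N(X)/q_*H_N^G(M))^\vee\to\Ker\rho\to\Ker(\nu|_{\Lambda_N})\to0.
$$
\end{thm}

\begin{proof}
The class $c$ descends exactly when it has a lift in $\im q^*$. By Theorem \ref{t:key}, $\im q^*=\Ker\nu$, which gives (a). The map $q^*$ sends $\Ker\rho$ onto $\Ker\varphi\cap\im q^*=\Lambda_N\cap\Ker\nu$. Its kernel is given by Theorem \ref{t:key}, which proves (b).
\end{proof}

\begin{cor}
Let the action be proper, and let $c\in H^2(\GM,\bF(2))$.

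(a) The class $c$ descends if and only if it has a lift $\tilde c$ which restricts to zero in $H^2(BG_x,\T)$ for every $x$, and for which the resulting class $\nu(\tilde c)\in H^1(X,\cH^1)$ is zero. The last condition is automatic if the stabilizers are connected.

(b) If the stabilizers are connected and simply connected, then both conclusions of Proposition \ref{i:gomi} hold.
\end{cor}

\begin{proof}
Apply Proposition \ref{p:proper}. The stalks of $\cH^1$ are $\Hom(\pi_0G_x,\T)$. For connected stabilizers, those of $\cH^2$ are $\Hom(\pi_1G_x,\T)$. In case (b) we get $V_1=V_2=0$.
\end{proof}

The next case includes actions which are neither proper nor locally free, such as the coadjoint action of $SL(2,\R)$.

\begin{cor}
Let $G$ act linearly on a vector space $M$. A class $c\in H^2(\GM,\bF(2))$ descends if and only if $\beta(c)=0$ and the central extension $c|_0\in H^2(G^\bullet,\uT)$ at the origin splits. The descent is then unique.
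\end{cor}

\begin{proof}
Both conditions are necessary. Scalar multiplication contracts $X$, and contracts $M$ equivariantly. So by (\ref{e:V}) the inclusion of the origin induces an isomorphism on $V_2$. Suppose that $\tilde c$ lifts $c$ and that $c|_0=0$. Then $\tilde c-\pi^*(\tilde c|_0)$ is another lift. It is zero at the origin, hence lies in $\Ker\nu$. For uniqueness, the elements of $\Ker\rho$ are flat, and $H_2(X)=0$.
\end{proof}

We turn to the criteria in which $\beta$ does not appear.

\begin{thm}
Let $M$ be connected, and let $c\in H^2(\GM,\bF(2))$. The holonomy of $c$ is trivial on all vanishing $G^\delta$-equivariant 2-cycles if and only if $c-\pi^*e$ descends for some $e\in\E(G)$. Moreover, Theorem \ref{i:hol} holds.
\end{thm}

\begin{proof}
By Lemma \ref{l:desc} (a), the holonomy condition says that $(c-\rho(\bar c))|_{G^\delta}=0$ for some $\bar c$. Proposition \ref{p:two} now gives the first assertion.

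If $[G,G]$ is closed, then $\E(G)=0$ by Lemma \ref{l:E}, and Theorem \ref{i:hol} (a) follows. Restriction to $G^\delta$ is then injective. So $\Ker\rho$ is the kernel in Lemma \ref{l:desc} (b) for $H=G^\delta$, which is Theorem \ref{i:hol} (b).

If $G$ is connected and $[G,G]$ is not closed, take $M$ to be a point and $0\ne c\in\E(G)$. The holonomy of $c$ is trivial. But $c$ does not descend, since $H^2(pt,\F(2))=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{i:cpt}]
The condition in (a) is necessary by Lemma \ref{l:desc}. Assume that it holds, and take $\Gamma=\bigcup F_k$ from Proposition \ref{p:fin}. Every $\Gamma$-equivariant cycle is $F_k$-equivariant for some $k$. So Lemma \ref{l:desc} gives $\bar c$ with $(c-\rho(\bar c))|_\Gamma=0$, and Proposition \ref{p:fin} gives $c=\rho(\bar c)$.

By the same proposition, $\rho(\bar c)=0$ if and only if $\rho(\bar c)|_F=0$ for all finite $F$. Lemma \ref{l:desc} (b) then gives (b).
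\end{proof}

For the Hopf action on $S^3$, we have $H_2^F(S^3)=H_2(S^3/F)=0$ for every finite $F$. The descents thus form a torsor under $H_2(S^2)^\vee=\T$, in agreement with the example in \cite{Go2}.

We end with three examples. The first two show that $\beta(c)=0$ does not suffice once freeness or properness is dropped.

\begin{ex}
Let $G=\T$ rotate $M=S^2$, and let $\omega$ be an invariant area form of total area $1$. For $t\notin\Z$, let $c=a(t\omega)$ be the trivial equivariant gerbe with curving $t\omega$. The class $[\omega]$ extends to $H^2_G(M,\R)$, so $c\in\im j\subset\im\varphi$ and $\beta(c)=0$.

The space $X$ is the union of two smoothly contractible open sets meeting in an interval, so $H_2(X)=0$. A descent would be flat, hence trivial. But $c$ has holonomy $t$ on $S^2$. Thus $o(c)\ne0$, although the underlying equivariant gerbe is trivial.
\end{ex}

\begin{ex}
Let $C$ be the cylinder obtained from $\R^2$ by identifying $(x,y)$ with $(x+1,2y)$. Choose a bounded smooth function $f\ge0$ on $C$ which vanishes only at $[0,0]$. The flow of $f\,\partial/\partial x$ is a free action of $G=\R$ on $C'=C\setminus\{[0,0]\}$. The coordinate $y$ identifies $C'/G$ with $\R/2^{\Z}$, the inverse being induced by $y\mapsto[1/2,y]$. This quotient is contracted by scalar multiplication.

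Put $M=C'\times S^1$. Then $H_2(X)=0$, whereas $H_2^G(M)=H_2(M)=\Z^2$. For $0\ne\chi\in H^2_G(M,\T)$, the class $c=j(\chi)$ has $\beta(c)=0$ and non-trivial holonomy on $M$. As in the previous example, it does not descend.
\end{ex}

\begin{ex}
The finiteness assumption of Theorem \ref{i:cpt} is needed for $N=3$. Let $M$ be the complement of the dyadic solenoid in $S^3$, so that $H_1(M)=\Z[1/2]$. Let $G=\T$ act trivially. Since $\mathrm{Ext}(\Z[1/2],\Z)\ne0$, some $\chi\in H^1(M,\T)$ has non-zero Bockstein class. Let $u$ generate $H^2(BG,\Z)$, and put $c=j(\chi\times u)$. Then $\kappa(c)\ne0$.

The group $H^1(M,\T)$ is divisible, and $u$ restricts to a torsion class on each finite $F\subset G$. So $c|_F=0$ for all such $F$. Here $X=M$, and a descent would have to equal $c|_{\{e\}}=0$. Hence $c$ does not descend.
\end{ex}

\end{document}
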